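\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\mathbf b}\newcommand{\bu}{\mathbf u}\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\title{Resolvent bounds and small-viscosity stability of large-amplitude contact layers and rotational discontinuities}
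\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Combining resolvent bounds for a reduced acoustic operator with weighted energy estimates, we justify the small viscosity limit, with a layer of diffusive width, for contact discontinuities of arbitrary amplitude in one-dimensional symmetric hyperbolic--parabolic systems. The hypothesis is an Evans condition on the scattering of sound by the layer, and an unstable root destroys stability. We verify the condition for rotational (Alfv\'en) discontinuities of compressible MHD, for all angles up to $3.3$ radians when the plasma beta is at least $1/49$. There the layer moves by curve shortening. It exists for all time if the angle is less than $\pi$, and steepens without bound in finite time if the angle exceeds $\pi$. Earlier results concerned weak contacts or the entropy wave of gas dynamics.
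\end{abstract}

\section{Introduction}

Contact discontinuities occur in gas dynamics as entropy waves, and in magnetohydrodynamics (MHD) also as rotational discontinuities, across which the transverse magnetic field turns through an angle. No converging characteristics hold such a wave together, so dissipation of size $\eps$ is expected to spread it over a width $\sqrt\eps$. We consider a standing contact discontinuity between constant states $u_\pm$, for a system
\begin{equation}\label{sys}
A^0(u)u_t+A^1(u)u_x=\eps\big(B(u)u_{xx}+g(u)(u_x,u_x)\big),\qquad x\in\R,\quad u\in\R^n .
\end{equation}
We ask whether \eqref{sys} has stable solutions with a layer of this width when the jump is not small.

For shocks and noncharacteristic boundary layers the answer is known, at small amplitude by energy estimates \cite{GX,GG} and at large amplitude under an Evans condition \cite{GR,R,GMWZ}. For the entropy wave of gas dynamics, the limit was justified at any strength in \cite{Ma,VW}; see \cite{HMX,LL} for long-time stability. That wave is special, since velocity and pressure are constant across it and sound passes through it with conserved energy. For general systems with identity viscosity, weak contacts fall under \cite{BB}. Their long-time stability was shown in \cite{LX,XZ} assuming that the left and right eigenvectors are constant along the contact curve. Rotational discontinuities violate this assumption, and large Alfv\'en waves amplify sound by parametric decay \cite{GO}. Their dissipative structure has long been debated in the physical literature \cite{WK,FK}. We know of no rigorous treatment of large rotation angles, or of large contacts in general systems.

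Here we show that stability is decided, apart from a neutral case, by an Evans condition for a first-order system which does not contain the viscosity. For MHD we check the condition by hand and so obtain an unconditional result.

As in \cite{GX,GR,R}, we build an approximate solution of high order and then estimate the difference. The difficulty is that the layer is characteristic: sound waves drive the contact mode resonantly, and it grows larger than they are by a factor $\eps^{-1/4}$. We show that this large response returns to the sound waves only through viscous terms, with a gain that is small on short time intervals. To close the estimate we pair a linear bound that loses a derivative with a damping estimate, as in \cite{MZ}, using weights of Goodman type \cite{Go} and the compensator of \cite{SK}.

\subsection{Equations and assumptions}

Write $u=(u^I,u^{II})$, where $u^I$ may be absent, and set $A=(A^0)^{-1}A^1$, $\cB=(A^0)^{-1}B$, $\cG=(A^0)^{-1}g$. We assume:

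\medskip
(H0) The coefficients are $C^\infty$. The matrix $A^0$ is symmetric, positive and block diagonal; $A^1$ is symmetric; $B=\diag(0,B^{II})$ with $B^{II}$ symmetric and positive; and $g$ is a symmetric bilinear map with $g^I=0$.

(H1) There is a smooth curve $\bar u(w)$, $w$ in an open interval, with $\bar u'\ne0$, $A(\bar u)\bar u'=0$ and $\bar u(w_\pm)=u_\pm$.

(H2) Along the curve, $A$ has distinct eigenvalues $a_1<\dots<a_n$.

(H3) Along the curve, no eigenvector of $A$ lies in $\ker B$.

\medskip\noindent
Here (H0) is the normal form of \cite{KS}, and (H3) is genuine coupling. Condition (H1) holds for any integral curve of a linearly degenerate field, in the frame moving with its speed.

Let $a_p=0$. Choose smooth dual eigenvectors $l_j(w)$, $r_j(w)$ with $r_p=\bar u'$. By (H0) and (H3),
\begin{equation}\label{Dj}
D_j:=l_j\cB r_j=\frac{r_j\cdot Br_j}{r_j\cdot A^0r_j}>0 .
\end{equation}
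Define
\begin{equation}\label{Cjk}
C_{jk}(w)=l_j\big[Ar_k'+(dA\,r_k)r_p\big],\qquad\text{so that}\quad C_{jp}=l_j(Ar_p)'=0 ,
\end{equation}
and put $\Lambda=\diag(a_j)_{j\ne p}$, $M=(C_{jk})_{j,k\ne p}$, $m=(C_{pk})_{k\neq p}$. Throughout,
\[
\delta=\sqrt\eps,\qquad z=x/\delta,\qquad \tau=t/\delta .
\]
Sobolev norms are taken in $z$, and $\|\cdot\|$ is the norm of $L^2(dz)$. We write $\cS_T=C^\infty([0,T];\cS(\R))$, with $\cS$ the Schwartz class.

\subsection{Contact layers and the Evans condition}

Substitute $u=\bar u(W)+\delta\sum_{j\ne p}Q_jr_j(W)$ in \eqref{sys}, with $W,Q$ functions of $(t,z)$. The terms of order $\delta^{-1}$ vanish by (H1). Those of order one give
\begin{equation}\label{layer}
\begin{aligned}
W_t+(m(W)\cdot Q)W_z&=d_p(W)W_{zz}+e_p(W)W_z^2,\\
\Lambda(W)Q_z+W_zM(W)Q&=d_\perp(W)W_{zz}+e_\perp(W)W_z^2 .
\end{aligned}
\end{equation}
Here $d_j=l_j\cB r_p$, $e_j=l_j(\cB r_p'+\cG(r_p,r_p))$, and $\perp$ collects the indices $j\ne p$. Note that $d_p=D_p>0$.

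\begin{defi}
A \emph{contact layer} on $[0,T]$ is a smooth solution of \eqref{layer} with $W_z,Q_z\in\cS_T$ and $W(t,\pm\infty)=w_\pm$.
\end{defi}

For fixed $t$, $\bar u(W(t,\cdot))$ is a steady solution of the inviscid equations. Linearize these about it, in the variables $(\tau,z)$. By \eqref{Cjk}, the characteristic components $V=(V_j)_{j\ne p}$ solve the closed system
\begin{equation}\label{L}
V_\tau=\cL_tV:=-\Lambda(W)V_z-W_zM(W)V .
\end{equation}
Call $V(z)$ \emph{outgoing} if it is bounded, $V_j(-\infty)=0$ when $a_j>0$, and $V_j(+\infty)=0$ when $a_j<0$. Our stability criterion is
\begin{equation}\tag{D}
\text{for }\re\lambda\ge0,\text{ the only outgoing solution of }\lambda V=\cL_tV\text{ is }V=0 .
\end{equation}
It says that the Evans function of $\cL_t$, the Wronskian of the solutions outgoing at the two ends, has no zero in $\re\lambda\geq 0$. We use it only in the form stated.

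\subsection{Nonlinear stability}

Given a contact layer, Proposition \ref{approx} provides an approximate solution $u_a=\bar u(W)+O(\delta)$ whose error is smaller than any power of $\delta$. Our first main result is the following.

\begin{theo}\label{main}
Assume (H0)--(H3), and let $(W,Q)$ be a contact layer satisfying (D) for every $t\in[0,T]$. There is $K>0$ with the following property. If $N>K+2$, $\delta$ is small enough, and $\|u(0)-u_a(0)\|_{H^3}\le\delta^N$, then the solution $u$ of \eqref{sys} exists on $[0,T]$ and
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|u(t)-u_a(t)\|_{H^3}\le\delta^{N-K}.
\end{equation}
In particular, $E=u-\bar u(W(t,x/\sqrt\eps))$ satisfies, uniformly on $[0,T]$,
\begin{equation}\label{conv}
\|E\|_{L^2(dx)}+\|E\|_{L^\infty}+\sqrt\eps\,\|E_x\|_{L^\infty}\le C\sqrt\eps .
\end{equation}
\end{theo}

Our second main result shows that the criterion is sharp, except for roots on the imaginary axis.

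\begin{theo}\label{unstable}
Assume (H0)--(H3), and let $(W,Q)$ be a contact layer for which $\cL_0$ has an eigenvalue of positive real part. For every $N\ge3$ and all small $\delta$, there is a solution with $\|u(0)-u_a(0)\|_{H^3}\le\delta^N$ such that $\|u(t)-u_a(t)\|_{H^3}=\delta^2$ at some time $t\le C_N\delta|\log\delta|$.
\end{theo}

\subsection{Rotational discontinuities}

In mass coordinates, with the normal magnetic field scaled to $1$, the equations of plane MHD are
\begin{equation}\label{mhd}
\begin{aligned}
v_t-u_{1,x}&=0,\\
u_{1,t}+(P+|\bb|^2/2)_x&=\eps(\mu_1u_{1,x}/v)_x,\\
\bu_t-\bb_x&=\eps(\mu\bu_x/v)_x,\\
(v\bb)_t-\bu_x&=\eps(\nu\bb_x/v)_x,\\
e_t+Pu_{1,x}&=\eps(\kappa\cT_x/v)_x+\eps\big(\mu_1u_{1,x}^2+\mu|\bu_x|^2+\nu|\bb_x|^2\big)/v .
\end{aligned}
\end{equation}
Here $v$ is the specific volume, $\cT$ the temperature, and $\bu,\bb\in\R^2$ the transverse velocity and field. The pressure $P$ and energy $e$ obey Gibbs' relation, with $P_v<0$ and $e_\cT>0$. The coefficients $\mu_1,\mu,\nu,\kappa$ are smooth positive functions of $(v,\cT)$.

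After a choice of units and frame, a rotational discontinuity travels with speed $1$ and joins two points $\theta=0,\Theta$ of the curve
\begin{equation}\label{alfven}
v=1,\quad u_1=0,\quad \cT=\cT_0,\quad \bb=-\bu=b\,\bn(\theta),\qquad \bn=(\cos\theta,\sin\theta),
\end{equation}
with $b>0$. Let $s$ be the sound speed there. The slow and fast speeds $0<c_s<1<c_f$ are the positive roots of
\[
\Delta(c)=c^4-(1+s^2+b^2)c^2+s^2 .
\]
With $d=(\mu+\nu)/2$, consider
\begin{equation}\label{csf}
\theta_t+q\,\theta_z=d\,\theta_{zz},\qquad q=-d\int_{-\infty}^z\theta_z^2\,dz' .
\end{equation}
This is the curve shortening flow, in arclength, of the plane curve with unit tangent $\bn(\theta)$. Up to scale, that curve is the transverse projection of a magnetic field line.

Let $\theta_0$ be nondecreasing from $0$ to $\Theta$, with $\theta_0'\in\cS$, and let $[0,T_*)$ be the maximal interval of existence for \eqref{csf}. Our third main result involves no spectral assumption.

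\begin{theo}\label{mhdthm}
Suppose that either
\begin{equation}\label{range}
c_s\ge0.1\ \text{ and }\ \Theta\le3.3,\qquad\text{or}\qquad c_s\ge0.56\ \text{ and }\ \Theta\le2\pi .
\end{equation}
For every $T<T_*$, the conclusions of Theorem \ref{main} hold for \eqref{mhd} in the frame $x-t$, with $W=\theta$. In particular, there are solutions on $[0,T]$ with
\[
\bb(t,x)=b\,\bn\Big(\theta\Big(t,\frac{x-t}{\sqrt\eps}\Big)\Big)+O(\sqrt\eps).
\]
Moreover:
\begin{enumerate}
\item[(i)] If $\Theta<\pi$, then $T_*=\infty$.
\item[(ii)] If $\Theta=\pi$, then $\theta=2\arctan e^{z+dt}$ is a global layer of constant width.
\item[(iii)] If $\Theta>\pi$, then $T_*<\infty$. For every $H>0$ there is $T<T_*$ such that the corresponding solutions satisfy $\sqrt\eps\,\|\bb_x(T)\|_{L^\infty}\ge H$ for all small $\eps$.
\end{enumerate}
\end{theo}

\begin{rem}\rm
Since $c_s^2=s^2/c_f^2\ge s^2/(1+s^2+b^2)$, an ideal gas with plasma beta $\beta=2P/(1+b^2)$ has $c_s^2\ge\beta/(2+\beta)$. So the two conditions on $c_s$ follow from $\beta\ge1/49$ and $\beta\ge1$, respectively. Up to reflection, any jump is realized with $\Theta\le\pi$. Hence for $\beta\ge1/49$, \emph{every} rotational discontinuity is, on any bounded time interval, the limit of stable dissipative solutions with a layer of width $\sqrt\eps$.
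\end{rem}

\subsection{Discussion and open problems}

System \eqref{csf} and the role of the angle $\pi$ in it are not new. Low \cite{L} studied it as a model for resistive diffusion of force-free fields, and Bakas and Sourdis \cite{BS} identified that model with curve shortening. What we add is that it governs Alfv\'en waves of the full equations \eqref{mhd}, with a proof of validity. Part (iii) shows that dissipation can sharpen a large contact wave.

Our solutions have well-prepared data, which include acoustic corrections of size $\sqrt\eps$, and we work on bounded time intervals. We do not treat unprepared data or nonconstant outer states. We also leave open what happens after $T_*$; one expects a weak intermediate shock to form.

\section{Construction of the approximate solution}

In the variables $(\tau,z)$, system \eqref{sys} reads
\begin{equation}\label{fast}
u_\tau+A(u)u_z=\delta\big(\cB(u)u_{zz}+\cG(u)(u_z,u_z)\big).
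\end{equation}
Set
\[
\chi=(1+z^2)^{-1},\qquad \rho=\chi+\delta .
\]
We write $\cO(\phi)$ for a smooth scalar or matrix function bounded by $C\phi$, together with its $z$-derivatives up to order six. Constants never depend on $\delta$.

\begin{prop}\label{approx}
Given a contact layer, there is for small $\delta$ a smooth function $u_a=\bar u(W)+\delta\varphi$, with $\varphi\in\cS_T$,
\begin{equation}\label{phi}
\varphi,\ \varphi_t=\cO(1),\qquad \varphi_z=\cO(\rho),\qquad \|\varphi\|_{L^2(dx)}\le C,
\end{equation}
which solves \eqref{fast} up to a residual $R$ with $\sup_t\|R\|_{H^3}=O(\delta^N)$ for every $N$.
\end{prop}

\begin{proof}
Put $u=\bar u(w)+\delta\sum_{j\ne p}y_jr_j(w)$, and let $\cP_j[w,y]$ be $l_j(w)$ applied to
\[
u_t+\delta^{-1}A(u)u_z-\cB u_{zz}-\cG(u_z,u_z).
\]
By (H1), $\cP$ is a smooth function of $\delta$, $w$, $y$ and their $(t,z)$-derivatives. At $\delta=0$, the equation $\cP=0$ is \eqref{layer}. On functions of $(t,x)$, for which $\partial_z=\delta\partial_x$, it has the form
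\begin{equation}\label{outer}
\cP_p=w_t+O(\delta),\qquad
\cP_\perp=\delta\big[y_t+\Lambda(w)y_x+w_xM(w)y+w_t\tilde M(w)y+O(\delta)\big],
\end{equation}
where $\tilde M_{jk}=l_jr_k'$.

Fix a smooth $h_+$, equal to $0$ for $z\le-1$ and to $1$ for $z\ge1$, and let $h_-=1-h_+$. We seek $w,y$ as finite sums
\begin{equation}\label{twoscale}
\sum_k\delta^k\Big[\sum_\pm h_\pm(z)f_k^\pm(t,\delta z)+f_k^{in}(t,z)\Big].
\end{equation}
The inner coefficients $f_k^{in}$ belong to $\cS_T$. The outer ones $f_k^\pm$ are in $C_c^\infty([0,T]\times\R)$, except that $w_0^\pm=w_\pm$. If $(w^\pm,y^\pm)$ denote the outer sums, then $\cP[w,y]-\sum h_\pm\cP[w^\pm,y^\pm]$ decreases rapidly in $z$. Taylor expansion in $\delta$ therefore gives $\cP[w,y]$ an asymptotic expansion of the form \eqref{twoscale}, valid in $H^3$ uniformly in $t$. We arrange by induction:

\smallskip
$(I_k)$\quad the inner part of $\cP$ and the outer part of $\cP_p$ are $O(\delta^k)$, and the outer part of $\cP_\perp$ is $O(\delta^{k+1})$.
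\smallskip

We use two solvability facts.

(a) \emph{The equation $y_t+\Lambda(w_\pm)y_x=f$, with $f\in C_c^\infty$, has a solution in $C_c^\infty$ with any prescribed smooth trace on $[0,T]\times\{0\}$.} Indeed $a_j\ne0$, so it suffices to add to each component of a particular solution a suitable function of $x-a_jt$.

(b) \emph{The linearization of \eqref{layer} about $(W,Q)$, with sources in $\cS_T$, has a solution $(\hat w,\hat y)$ with $\hat w,\hat y_z\in\cS_T$.} To see this, put $\hat y=\Lambda^{-1}d_\perp\hat w_z+\tilde y$. The second equation becomes
\[
\Lambda\tilde y_z+W_zM\tilde y=b_1\hat w_z+b_0\hat w+f,\qquad b_0,b_1,f\in\cS_T ,
\]
which we integrate from $\tilde y(t,-\infty)=0$. The first equation is then a uniformly parabolic linear equation for $\hat w$ with the nonlocal term $W_z\,m\cdot\tilde y$. This term is affine in $\hat w$ and bounded from $H^{i+1}$ to $H^i$ with any polynomial weight, for every $i$. So it is of lower order, and weighted energy estimates give a solution in $\cS_T$ with zero initial data.

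For $(I_1)$, take $w=W$. By (a), choose $y_0^\pm$ solving the homogeneous transport equation with traces $Q(t,\pm\infty)$, and put $y_0^{in}=Q-\sum h_\pm Q(t,\pm\infty)$.

Given $(I_k)$, add a term of order $\delta^k$ to \eqref{twoscale} in three steps.

First, choose $w_k^\pm$ by integration in $t$, so as to cancel the outer coefficient of $\delta^k$ in $\cP_p$.

Second, the inner coefficient of $\delta^k$ changes by the linearized operator of \eqref{layer}, applied to the new term evaluated at $x=0$, less $\sum h_\pm\partial_tw_k^\pm(t,0)$ in the $p$-th component. The contribution of $w_k^\pm$ lies in $\cS_T$, because every linearized term other than $\hat w_t$ contains a $z$-derivative of $W$, $Q$ or $\hat w$. By (b), we cancel this coefficient with a pair $(w_k^{in},\hat y)$.

Third, by \eqref{outer} and (a), choose $y_k^\pm$ with traces $\hat y(t,\pm\infty)$, so as to cancel the outer coefficient of $\delta^{k+1}$ in $\cP_\perp$. Put $y_k^{in}=\hat y-\sum h_\pm\hat y(t,\pm\infty)$.

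Terms quadratic in the correction are smaller by $\delta^k$, so $(I_{k+1})$ holds.

Each approximation satisfies \eqref{phi}, and the terms with $k\ge2$ contribute only $O_k(\delta)$ to the constants. Choose $\delta_k\downarrow0$ so that, for $\delta\le\delta_k$, the $k$-th approximation satisfies \eqref{phi} with a fixed constant and has residual at most $\delta^{k/2}$. Use that approximation for $\delta_{k+1}<\delta\le\delta_k$.
\end{proof}

\section{Low-frequency bounds}

To treat stability and instability together, we fix $\gamma\ge0$ and a compact set of times $t$, and suppose on this set that
\begin{equation}\tag{D$_\gamma$}
\text{(D) holds with }\re\lambda\ge\gamma\text{ in place of }\re\lambda\ge0 .
\end{equation}
From now on, all space-time norms $L^qH^k$ on an interval $[\tau_0,\tau_1]$ carry the weight $e^{-\gamma(\tau-\tau_0)}$.

The operator $-\Lambda\partial_z$ is skew-adjoint for the weights $|a_j|^{-1}$, and $W_zM$ is relatively compact. Hence the spectrum of $\cL_t$ in $\re\lambda>0$ consists of isolated eigenvalues. An $H^1$ function is outgoing, so (D$_\gamma$) excludes spectrum in $\re\lambda>\gamma$.

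\begin{lem}\label{resolvent}
Let $\re\lambda\ge0$, $F\in L^1$, and let $V$ be an outgoing solution of $(\lambda-\cL_t)V=F$. Then
\begin{equation}\label{res}
\|V\|_{L^\infty}\le C\|F\|_{L^1}
\end{equation}
for all large $|\lambda|$. Under (D$_\gamma$), this holds uniformly for $\re\lambda\ge\gamma$.
\end{lem}

\begin{proof}
Integrating each component from its upstream end gives
\[
V=G_\lambda(F-W_zMV).
\]
Here $G_\lambda$ is diagonal. For $a_j>0$ its kernel is $a_j(z')^{-1}\exp(-\lambda\int_{z'}^za_j^{-1})$ on $z'<z$. For $a_j<0$ it is the negative of this expression, on $z'>z$. The kernel is uniformly bounded for $\re\lambda\ge0$.

For large $|\lambda|$, write $V=(I+\lambda^{-1}\mathsf H)\tilde V$. By (H2) we may choose $\mathsf H=\cO(\chi)$ so that $[\Lambda^{-1},\mathsf H]+W_z\Lambda^{-1}M$ is diagonal. Then $\tilde V$ is outgoing and
\[
\tilde V_z+\big(\lambda\Lambda^{-1}+W_z\diag(\Lambda^{-1}M)\big)\tilde V=O(|\lambda|^{-1}\chi)\tilde V+O(1)F .
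\]
The diagonal operator on the left again has a uniformly bounded outgoing kernel, and \eqref{res} follows by absorption.

For bounded $\lambda$, suppose that $\|V_k\|_{L^\infty}=1$ and $\|F_k\|_{L^1}\to0$, with $(t_k,\lambda_k)\to(t,\lambda)$. The functions $V_k-G_{\lambda_k}F_k$ are uniformly Lipschitz, so a subsequence of $V_k$ converges locally uniformly to some $V$. By dominated convergence, $V=-G_\lambda(W_zMV)$. Thus $V$ is an outgoing solution, and $V=0$ by (D$_\gamma$). But then $\|W_zMV_k\|_{L^1}\to0$, whence $\|V_k\|_{L^\infty}\to0$, a contradiction.
\end{proof}

\begin{prop}\label{frozen}
Assume (D$_\gamma$). If $V_\tau=\cL_tV+F_1+F_2$ on $[\tau_0,\tau_1]$, with $t$ fixed, then
\[
\|V\|_{L^\infty L^2}+\|\chi^{1/2}V\|_{L^2L^2}
\le C\big(\|V(\tau_0)\|+\|\chi^{-1/2}F_1\|_{L^2L^2}+\|F_2\|_{L^1L^2}\big),
\]
with $C$ independent of the interval.
\end{prop}

\begin{proof}
Let $V^1$ solve the same problem with $M$ replaced by $0$. The positive weights $\omega_j=(2-\sgn(a_j)\arctan z)/|a_j|$ satisfy $(\omega_ja_j)_z=-\chi$. Hence
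\[
\frac d{d\tau}\int\omega_j|V^1_j|^2+\int\chi|V^1_j|^2=2\int\omega_jV^1_j(F_1+F_2)_j ,
\]
which gives the stated bound for $V^1$.

The difference $V^2=V-V^1$ has zero data and source $f=-W_zMV^1$. Extend $f$ by zero after $\tau_1$. For large $\re\lambda$ the Laplace transform is $\hat V^2=(\lambda-\cL_t)^{-1}\hat f$. It continues analytically to $\re\lambda>\gamma$, where Lemma \ref{resolvent} gives
\[
\|\chi^{1/2}\hat V^2\|\le C\|\hat V^2\|_{L^\infty}\le C\|\hat f\|_{L^1}\le C\|\chi^{-1/2}\hat f\| .
\]
By the Paley--Wiener and Plancherel theorems, $\|\chi^{1/2}V^2\|_{L^2L^2}\le C\|\chi^{1/2}V^1\|_{L^2L^2}$. Finally, the bound on $\|V\|_{L^\infty L^2}$ follows from the identity above, with $-W_zMV$ included in $F_1$.
\end{proof}

\begin{rem}\rm
The integral equation shows that (D) holds if $\|W_z\|_{L^1}$ is small. It also holds at any amplitude if $p=1$ or $p=n$, since the equation is then of Volterra type.

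On the other hand, (D) can fail for conservation laws with a convex entropy. Take $u=(w,v_1,v_2)$ and
\[
u_t+(\nabla\Phi)_x=\eps u_{xx},\qquad \Phi=\tfrac12(v_1^2-v_2^2)\cos2w+v_1v_2\sin2w .
\]
Here $\bar u=(w,0,0)$, and $W_t=W_{zz}$, $Q=0$ gives a layer. After removal of a factor $e^{\lambda z}$, the eigenvalue equation becomes $y_1'=-2\lambda y_1+W_zy_2$, $y_2'=-W_zy_1$. With $y(-\infty)=(0,1)$, the Evans function $y_2(+\infty)$ equals $\cos(w_+-w_-)$ at $\lambda=0$ and tends to $1$ as $\lambda\to+\infty$. So Theorem \ref{unstable} applies when $\pi/2<w_+-w_-<3\pi/2$.
\end{rem}

\section{High-frequency bounds}

Let $u=u_a+U$ solve \eqref{fast}. We use Kawashima's local theory \cite{K}. Under (H0), data $U\in H^3$ give a unique local solution with $U\in CH^3$ and $U^{II}\in L^2H^4$. It continues as long as $\|U\|_{H^3}$ is bounded and $u$ stays in a compact part of the state space. The energy identities below are justified by mollification.

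In this section we work on an interval $[\tau_0,\tau_1]$ and assume that
\begin{equation}\label{boot}
\tau_1-\tau_0\le\sigma/\delta,\qquad \delta\le\sigma\le1,\qquad \|U(\tau)\|_{H^3}\le\delta^2\ \text{ on }[\tau_0,\tau_1],
\end{equation}
with $\delta$ small. Constants are independent of $\sigma$. Put
\[
\cD=\|U(\tau_0)\|_{H^3}+\delta^{-1}\|R\|_{L^2H^3},\qquad \cY=\delta\|U\|_{L^2H^2}.
\]
Each differential inequality below is for a nonnegative energy, so it remains valid after the time weight is inserted.

\begin{lem}\label{crude}
$\ \delta\|U\|_{L^\infty H^3}+\delta^{1/2}\|U\|_{L^2H^3}\le C(\|U\|_{L^2H^2}+\cD)$.
\end{lem}

\begin{proof}
Subtracting the equations for $u$ and $u_a$ gives
\[
U_\tau+A(u)U_z-\delta\cB(u)U_{zz}=f_0+\delta f_1-R ,
\]
where $f_1^I=0$ and $\|f_0\|_{H^k}+\|f_1\|_{H^{k-1}}\le C\|U\|_{H^k}$ for $k=2,3$.

Let $E_k=\sum_{j\le k}\langle A^0(u)\partial_z^jU,\partial_z^jU\rangle$. The first derivatives of $u$ are bounded. By symmetry and the usual commutator estimates, the first-order term contributes $O(\|U\|_{H^k}^2)$ to $E_k'$. By the block structure, the viscous commutators contribute $O(\delta\|U^{II}_z\|_{H^k}\|U\|_{H^k})$. So does $f_1$, after one integration by parts, up to $O(\|U\|_{H^k}^2)$. Thus
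\begin{equation}\label{Ek}
E_k'+c\delta\|U_z^{II}\|_{H^k}^2\le C\|U\|_{H^k}^2+C\|R\|_{H^3}^2,\qquad k=2,3 .
\end{equation}

By \cite{SK}, (H0) and (H3) give a skew-symmetric matrix $\mathcal K(u)$ such that $\mathcal KA+B$ has positive definite symmetric part. A partition of unity makes $\mathcal K$ smooth near the curve. With $f=U_{zz}$,
\[
\frac d{d\tau}\langle\mathcal Kf,f_z\rangle
=2\langle\mathcal Kf_\tau,f_z\rangle+\langle\mathcal K_\tau f,f_z\rangle-\langle\mathcal K_zf,f_\tau\rangle .
\]
The equation gives
\[
\|f_\tau+Af_z\|\le C\big(\|U\|_{H^2}+\delta\|U\|_{H^3}+\delta\|U_z^{II}\|_{H^3}+\|R\|_{H^3}\big).
\]
Therefore
\begin{equation}\label{comp}
\frac d{d\tau}\langle\mathcal Kf,f_z\rangle+c\|f_z\|^2
\le C\big(\|U_z^{II}\|_{H^2}^2+\delta^2\|U_z^{II}\|_{H^3}^2+\|U\|_{H^2}^2+\|R\|_{H^3}^2\big).
\end{equation}
For small fixed $\eta>0$, the energy $\mathcal E=E_2+\delta^2E_3+\eta\delta\langle\mathcal Kf,f_z\rangle$ is equivalent to $\|U\|_{H^2}^2+\delta^2\|U\|_{H^3}^2$. By \eqref{Ek} and \eqref{comp},
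\[
\mathcal E'+c\delta\|U\|_{H^3}^2\le C\|U\|_{H^2}^2+C\|R\|_{H^3}^2 .
\]
Integration gives the result.
\end{proof}

Next we diagonalize the convection and the viscosity together. Continue the eigenvectors smoothly from $\bar u(W)$ to $u_a$, and let $\mathsf L$ and $\mathsf R=\mathsf L^{-1}$ be the resulting matrices. Set
\[
Z=\mathsf LU,\qquad \mathsf A=\diag(a_j(u_a)),\qquad \mathsf B=\mathsf L\cB(u_a)\mathsf R .
\]
Let $\mathsf D$ be the diagonal part of $\mathsf B$; it is positive by \eqref{Dj}. By (H2) there is an off-diagonal matrix $\mathsf K$ with $[\mathsf A,\mathsf K]=\mathsf D-\mathsf B$. Define
\[
Y=Z+\delta\mathsf KZ_z .
\]

\begin{lem}\label{normal}
With $C=(C_{jk})$, we have
\begin{equation}\label{Yeq}
Y_\tau+\mathsf AY_z+W_zC(W)Y-\delta\mathsf DY_{zz}=G_1+G_2,
\end{equation}
where
\begin{align}
\Gamma:=\|\rho^{-1/2}(G_1,G_{1,z})\|_{L^2L^2}+\delta^{-1/2}\|G_2\|_{L^2L^2}&\le C(\cY+\delta^{1/2}\cD).\label{Gamma}
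\end{align}
Moreover,
\begin{equation}\label{YY}
\cY\le C\delta\big(\|Y\|_{L^2H^2}+\cD\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{phi},
\[
u_{a,z}=W_zr_p+\delta\cO(\rho),\qquad \mathsf R_z=W_z\,(r_k'(W))_k+\delta\cO(\rho),\qquad \mathsf R_\tau=\delta\cO(\rho).
\]
Linearizing \eqref{fast} about $u_a$ and using \eqref{Cjk}, we get
\[
Z_\tau+\mathsf AZ_z+W_zC(W)Z=\delta\mathsf BZ_{zz}+\delta\cO(\rho)(Z,Z_z)+F .
\]
Here $F$ contains the residual and the quadratic terms. By \eqref{boot},
\[
\|F\|_{H^1}\le C(\delta^2\|U\|_{H^3}+\|R\|_{H^3}).
\]
Since $\mathsf K_z,\mathsf K_\tau,\mathsf A_z=\cO(\rho)$, differentiation of this equation gives
\[
(\partial_\tau+\mathsf A\partial_z)(\mathsf KZ_z)
=[\mathsf A,\mathsf K]Z_{zz}+\cO(\rho)(Z,Z_z)+\delta\cO(1)(Z,\dots,Z_{zzz})+\mathsf KF_z .
\]
Multiply by $\delta$ and add. Then replace $Z$ by $Y$ in $W_zCZ$ and in $\delta\mathsf DZ_{zz}$. This yields \eqref{Yeq} with
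\[
G_1=\delta\cO(\rho)(Z,Z_z),\qquad G_2=\delta^2\cO(1)(Z,\dots,Z_{zzz})+F+\delta\mathsf KF_z .
\]
The contribution of $G_1$ to $\Gamma$ is at most $C\cY$. That of $G_2$ is at most $C\delta^{3/2}\|U\|_{L^2H^3}+C\delta^{1/2}\cD$. Lemma \ref{crude} gives
\[
\delta^{3/2}\|U\|_{L^2H^3}\le C(\cY+\delta\cD),
\]
and \eqref{Gamma} follows. The same inequality, inserted in $\cY\le C\delta\|Y\|_{L^2H^2}+C\delta^2\|U\|_{L^2H^3}$, gives \eqref{YY}.
\end{proof}

Write $V=(Y_j)_{j\ne p}$ and $\zeta=Y_p$. By \eqref{Cjk}, $\zeta$ does not appear on the left side of the equations for $V$. Set
\begin{align*}
\cN_0&=\|V\|_{L^\infty L^2}+\|\rho^{1/2}V\|_{L^2L^2},\\
\cN&=\|V\|_{L^\infty H^1}+\|\rho^{1/2}(V,V_z)\|_{L^2L^2}+\delta^{1/2}\|V\|_{L^2H^2}.
\end{align*}

\begin{lem}[Sound waves]\label{damping}
$\ \cN\le C(\cN_0+\Gamma+\cD)$.
\end{lem}

\begin{proof}
In this proof $\mathsf A$, $\mathsf D$, $G_1$, $G_2$ are restricted to the indices $j\ne p$. Choose an off-diagonal $\mathsf N=\cO(\chi)$ such that $[\mathsf A,\mathsf N]$ is the off-diagonal part of $W_zM$. Then $X=V_z+\mathsf NV$ satisfies
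\begin{multline*}
X_\tau+\mathsf AX_z+(\mathsf A_z+W_z\diag M)X-\delta(\mathsf DX_z)_z\\
=\cO(\rho)V+\delta\cO(1)(V,X,X_z)+(\partial_z+\mathsf N)(G_1+G_2).
\end{multline*}
The left side is diagonal. Multiply the $j$-th equation by $\omega_jX_j$, where now $\omega_j=\exp(-L\sgn(a_j)\arctan z)$. The transport term produces $\frac L2|a_j|\chi\omega_jX_j^2$. For large fixed $L$, this dominates the other diagonal terms, up to $C\delta X_j^2$.

Integrate $G_{2,z}$ by parts and use Young's inequality and $\delta\le\rho$. We obtain
\begin{multline*}
\frac d{d\tau}\sum_j\int\omega_jX_j^2+c\|\rho^{1/2}X\|^2+c\delta\|X_z\|^2\\
\le C\big(\delta\|X\|^2+\|\rho^{1/2}V\|^2+\|\rho^{-1/2}(G_1,G_{1,z})\|^2+\delta^{-1}\|G_2\|^2\big).
\end{multline*}
Since $\delta(\tau_1-\tau_0)\le1$, Gronwall's inequality gives the claim.
\end{proof}

\begin{lem}[Contact mode]\label{contact}
$\ \delta\|\zeta\|_{L^2H^2}\le C\sigma^{1/2}(\cN+\Gamma+\cD)$.
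\end{lem}

\begin{proof}
We have $a_p(u_a)=\cO(\delta)$ and
\[
\zeta_\tau+a_p(u_a)\zeta_z-\delta\mathsf D_{pp}\zeta_{zz}=f+G_{2,p},\qquad f=G_{1,p}-W_z\,m\cdot V .
\]
Pairing with $\zeta-\zeta_{zz}$ gives
\[
\frac d{d\tau}\|\zeta\|_{H^1}^2+c\delta\|\zeta\|_{H^2}^2
\le C\big(\delta\|\zeta\|_{H^1}^2+\|\zeta\|_{H^1}\|f\|_{H^1}+\delta^{-1}\|G_2\|^2\big).
\]
By Cauchy--Schwarz in time, $\|f\|_{L^1H^1}\le C(\sigma/\delta)^{1/2}(\cN+\Gamma)$. Hence
\[
\delta^{1/2}\|\zeta\|_{L^2H^2}\le C\big(\cD+\Gamma+(\sigma/\delta)^{1/2}(\cN+\Gamma)\big).
\]
Multiply by $\delta^{1/2}$ and use $\delta\le\sigma$.
\end{proof}

\section{Nonlinear analysis}

\begin{prop}\label{short}
Assume (D$_\gamma$) at $t_0=\delta\tau_0$. There are $\sigma_0,C>0$ such that \eqref{boot}, with $\sigma\le\sigma_0$, implies
\[
\cN\le C\cD,\qquad \cY+\Gamma\le C\sigma^{1/2}\cD,\qquad \|U\|_{L^\infty H^3}\le C\delta^{-2}\cD .
\]
The constants are uniform over compact sets of such $t_0$.
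\end{prop}

\begin{proof}
On the interval, $|W(t)-W(t_0)|+|W_z(t)-W_z(t_0)|\le C\sigma\chi$. Hence \eqref{Yeq} gives $V_\tau=\cL_{t_0}V+F$, with
\begin{equation}\label{Ffrozen}
|F|\le C\sigma\chi(|V|+|V_z|)+C\delta(|V_z|+|V_{zz}|)+|G_1|+|G_2| .
\end{equation}
Put the terms containing $\sigma\chi$, together with $(\chi/\rho)G_1$, into $F_1$, and the rest into $F_2$. Then
\[
\|\chi^{-1/2}F_1\|_{L^2L^2}\le C(\sigma\cN+\Gamma),\qquad
\|F_2\|_{L^1L^2}\le(\sigma/\delta)^{1/2}\|F_2\|_{L^2L^2}\le C\sigma^{1/2}(\cN+\Gamma).
\]
Also $\delta^{1/2}\|V\|_{L^2L^2}\le\|V\|_{L^\infty L^2}$. So Proposition \ref{frozen} gives
\[
\cN_0\le C(\cD+\sigma^{1/2}\cN+\Gamma).
\]
For small $\sigma$, Lemma \ref{damping} and \eqref{Gamma} now yield $\cN\le C(\cD+\cY)$.

On the other hand, $\delta\|V\|_{L^2H^2}\le\delta^{1/2}\cN$. Thus \eqref{YY}, Lemma \ref{contact} and \eqref{Gamma} yield
\[
\cY\le C\sigma^{1/2}(\cN+\cY+\cD).
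\]
For small $\sigma$, these two inequalities and \eqref{Gamma} give the first two bounds. The third follows from Lemma \ref{crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=0$ and $\sigma=\sigma_0$. Divide $[0,T]$ into $J$ intervals of length at most $\sigma_0$, and set $K=3J$.

Suppose that $\|U\|_{H^3}\le\delta^{N-3j}$ at the start of the $(j+1)$-st interval. Then $\cD\le2\delta^{N-3j}$ for small $\delta$, by Proposition \ref{approx}. As long as $\|U\|_{H^3}\le\delta^2$, Proposition \ref{short} gives
\[
\|U\|_{H^3}\le C\delta^{N-3j-2}\le\delta^{N-3(j+1)}<\delta^2 .
\]
By continuity, the solution exists and obeys this bound on the whole interval. Induction on $j$ proves \eqref{stab}. Estimate \eqref{conv} then follows from \eqref{phi} and Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
By Lemma \ref{resolvent}, the unstable eigenvalues of $\cL_0$ form a bounded set. They are isolated, so there is one, $\lambda_*$, of maximal real part $\alpha>0$. Set
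\[
\gamma=\alpha+\frac{\alpha}{4N},\qquad \tau_1=\frac{(N-1)|\log\delta|}{\alpha},\qquad \sigma=\delta\tau_1 .
\]
In $\re\lambda>0$, the integral equation shows that outgoing solutions belong to $L^2$. So (D$_\gamma$) holds at $t=0$.

Let $\psi\in L^2$ be a left eigenfunction for $\lambda_*$. Choose a small real $V_*\in C_c^\infty$ with $\int\psi V_*\ne0$, and take $U(0)=\delta^N\sum_{j\ne p}V_{*j}\,r_j(u_a)$. Then $\|U(0)\|_{H^3}\le\delta^N$ and $V(0)=\delta^N(V_*+O(\delta))$.

Suppose that $\|U\|_{H^3}$ stays below $\delta^2$ on $[0,\tau_1]$. Proposition \ref{short} and \eqref{Ffrozen} give $\|F\|_{L^2L^2}\le C\sigma^{1/2}\delta^N$ in the weighted norm. We have $\delta^Ne^{\alpha\tau_1}=\delta$ and $e^{(\gamma-\alpha)\tau_1}\le\delta^{-1/4}$. By Duhamel's formula,
\[
\Big|\int\psi V(\tau_1)-e^{\lambda_*\tau_1}\int\psi V(0)\Big|
\le Ce^{\gamma\tau_1}\tau_1^{1/2}\sigma^{1/2}\delta^N\le C\delta^{5/4}\tau_1=o(\delta).
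\]
The second term on the left has modulus at least $c\delta$. Hence $\|V(\tau_1)\|\ge c\delta/2$, which contradicts $\|U\|_{H^3}\le\delta^2$.
\end{proof}

\section{Application to rotational discontinuities}

We work in the frame $x-t$, with unknowns $u^I=v$ and $u^{II}=(u_1,\bu,\bb,\cT)$. Multiply the first equation of \eqref{mhd} by $-P_v$ and the last by $1/\cT$. Using
\[
(v\bb)_t=v\bb_t+\bb u_{1,x},\qquad e_t+Pu_{1,x}=e_\cT\cT_t+\cT P_\cT u_{1,x}
\]
in the original frame, we obtain a system satisfying (H0), and the change of frame preserves this form. The curve \eqref{alfven} satisfies (H1). The eigenvalues along it are $c-1$, for $c=0,\pm c_s,\pm1,\pm c_f$, and these are distinct. The kernel of $B$ is the $v$-axis, which is not an eigendirection because $P_v\neq0$. So (H2) and (H3) hold.

In the moving frame, the transverse equations combine to
\begin{equation}\label{els}
\begin{aligned}
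(v\bb-\bu)_t-((v-1)\bb)_x&=\eps\big((\nu\bb_x-\mu\bu_x)/v\big)_x,\\
(v\bb+\bu)_t-\big(2(v\bb+\bu)-(v-1)\bb\big)_x&=\eps\big((\nu\bb_x+\mu\bu_x)/v\big)_x .
\end{aligned}
\end{equation}

\begin{lem}\label{mhdlayer}
Every solution $\theta$ of \eqref{csf} with $\theta_z\in\cS_T$ is the $W$-component of a contact layer.
\end{lem}

\begin{proof}
Put $W=\theta$. The second equation of \eqref{layer} is a linear ODE for $Q$. Let $v^{(1)}$ be the $v$-component of $\sum Q_jr_j$, a nonzero linear function of $Q$. Solve the ODE with smooth data at $z=0$ such that $v^{(1)}(t,0)=-2q(t,0)$. Then $Q_z\in\cS_T$.

At order one, the first line of \eqref{els} reads $2\bn_t-(v^{(1)}\bn)_z=2d\,\bn_{zz}$. Its components along $\bn$ and $\bn^\perp=\bn'(\theta)$ are
\[
v^{(1)}_z=2d\,\theta_z^2,\qquad \theta_t-\tfrac12v^{(1)}\theta_z=d\,\theta_{zz}.
\]
Both are linear combinations of the equations \eqref{layer}. The first does not contain $\theta_t$, so it follows from the ODE for $Q$. Hence $v^{(1)}=-2q$. The second then holds by \eqref{csf}. Since it does contain $\theta_t$, it implies the first equation of \eqref{layer}.
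\end{proof}

\begin{prop}\label{mhdevans}
Let $\theta$ be nondecreasing from $0$ to $\Theta$, with $\theta'\in\cS$. Set
\[
\alpha_s=\frac{(1-c_s)^2(c_f^2-1)}{4c_s(c_f^2-c_s^2)},\qquad
\alpha_f=\frac{(c_f-1)^2(1-c_s^2)}{4c_f(c_f^2-c_s^2)}.
\]
Then (D) holds whenever
\begin{equation}\label{crit}
\alpha_f\,\frac{\cosh(\sqrt{\alpha_s}\,\Theta)-1}{\alpha_s}<1 .
\end{equation}
In particular, it holds under \eqref{range}.
\end{prop}

\begin{proof}
Consider an outgoing solution with $\re\lambda\ge0$, and denote perturbations by dots. The entropy satisfies $\lambda\dot S-\dot S'=0$ and $\dot S(+\infty)=0$, so $\dot S=0$.

Let $\xi$ and $\eta$ be the perturbations of $v\bb+\bu$ and $v\bb-\bu$. Resolve them along $\bn$ and $\bn^\perp$. The direction $r_p$ corresponds to $\eta_\perp$, which drops out. By \eqref{mhd} and \eqref{els}, the vector $\mathcal Z=(\dot v,\dot u_1,\eta_n,\xi_n)$ and the scalar $\xi_\perp$ satisfy
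\begin{equation}\label{red}
\lambda\mathcal Z+\mathcal A\mathcal Z'=-2\theta'\xi_\perp\mathbf e,\qquad
\lambda\xi_\perp-2\xi_\perp'=-\theta'\,\mathbf e\cdot\mathcal A\mathcal Z ,
\end{equation}
where
\[
\mathcal A=\begin{pmatrix}-1&-1&0&0\\-(s^2+b^2)&-1&b/2&b/2\\-b&0&0&0\\ b&0&0&-2\end{pmatrix},
\qquad \mathbf e=\begin{pmatrix}0\\0\\0\\1\end{pmatrix}.
\]
Direct elimination gives
\[
\mathbf e\cdot(c-1-\mathcal A)^{-1}\mathbf e=\frac1{c+1}-\frac{b^2(c-1)}{2(c+1)\Delta(c)} .
\]
The pole at $c=-1$ is removable. Let $c$ be one of the roots $\pm c_s,\pm c_f$, let $\tilde c$ be the speed of the other type, and let $\Pi_c$ be the eigenprojection of $\mathcal A$ for $c-1$. Since $b^2=(c^2-1)(1-\tilde c^2)$, the residue at $c$ is
\[
\alpha_c:=\mathbf e\cdot\Pi_c\mathbf e=-\frac{(c-1)^2}{4c}\cdot\frac{1-\tilde c^2}{c^2-\tilde c^2}.
\]
The last factor lies in $(0,1)$. Thus $\alpha_c>0$ for $c<0$, while $\alpha_{c_s}=-\alpha_s$ and $\alpha_{c_f}=-\alpha_f$.

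Writing $\mathcal A\mathcal Z=-2\sum_cy_c\Pi_c\mathbf e$ transforms \eqref{red} into
\[
y_c'=\frac{\lambda}{1-c}\,y_c+\theta'\xi_\perp,\qquad
\xi_\perp'=\frac\lambda2\,\xi_\perp-\theta'\sum_c\alpha_cy_c .
\]
Only $c_f$ exceeds $1$. Therefore $y_{c_f}(-\infty)=0$, and all other components vanish at $+\infty$.

Put $X^2=|\xi_\perp|^2+\sum_{c<0}\alpha_c|y_c|^2$. The couplings among these three components cancel in $(X^2)'$, and $\re\lambda\ge0$. Hence
\[
X(z)\le\int_z^\infty\theta'\,\big(\alpha_s|y_{c_s}|+\alpha_f|y_{c_f}|\big).
\]
Let $I(z)=\int_z^\infty\theta'X$ and $I_*=I(-\infty)$. Integrating the equations for $y_{c_s}$ and $y_{c_f}$ from their upstream ends gives $|y_{c_s}|\le I$ and $|y_{c_f}|\le I_*$. So
\[
I(z)\le\int_z^\infty\theta'(z_1)\int_{z_1}^\infty\theta'(z_2)\,\big(\alpha_sI(z_2)+\alpha_fI_*\big)\,dz_2\,dz_1 .
\]
Iteration yields
\[
I_*\le\alpha_fI_*\sum_{k\ge1}\frac{\alpha_s^{k-1}\Theta^{2k}}{(2k)!}.
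\]
Under \eqref{crit} this forces $I_*=0$, and the solution vanishes.

Finally,
\[
\alpha_f\le\frac{(c_f-1)^2}{4c_f^3}\le\frac1{27},\qquad \alpha_s\le\frac{(1-c_s)^2}{4c_s},
\]
and the series above increases with $\alpha_s$ and $\Theta$. In the first case of \eqref{range}, $\alpha_s\le2.025$ and the series is less than $26.6$. In the second, $\alpha_s\le0.09$ and it is less than $26.4$. So \eqref{crit} holds in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mhdthm}]
By Appendix \ref{app}, $\theta(t,\cdot)$ remains nondecreasing from $0$ to $\Theta$, and $\theta_z\in\cS_T$ for $T<T_*$. Lemma \ref{mhdlayer} and Proposition \ref{mhdevans} then verify the hypotheses of Theorem \ref{main}. The assertions about $\theta$ in (i)--(iii) are proved in Appendix \ref{app}. The last assertion follows because, by \eqref{conv}, $\sqrt\eps\|\bb_x(T)\|_{L^\infty}\to b\|\theta_z(T)\|_{L^\infty}$, and this limit is unbounded as $T\uparrow T_*$.
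\end{proof}

\appendix
\section{The curve shortening equation}\label{app}

We give short proofs of the facts used about \eqref{csf}; compare \cite{L,BS}.

\medskip\noindent{\bf Existence.}
The curvature $k=\theta_z$ satisfies
\[
k_t+(qk)_z=d\,k_{zz},\qquad q=-d\int_{-\infty}^zk^2 .
\]
This equation is locally solvable in $H^1$ by contraction. Weighted energy estimates show that Schwartz data remain Schwartz. Positivity and the mass $\int k=\Theta$ are preserved. Since $|q|\le d\,\Theta\|k\|_{L^\infty}$ and $|q_z|\le d\|k\|^2_{L^\infty}$, the $H^1$ norm stays finite while $k$ is bounded. So $T_*<\infty$ implies $\limsup_{t\uparrow T_*}\|k\|_{L^\infty}=\infty$.

\medskip\noindent{\bf Angles $\Theta\le\pi$.}
Both $k$ and $\phi=\cos(\theta-\Theta/2)$ solve
\[
f_t+qf_z=d(f_{zz}+k^2f).
\]
If $\Theta<\pi$, then $\phi\ge\cos(\Theta/2)>0$, so $k/\phi$ obeys the maximum principle. Thus $k$ is bounded and $T_*=\infty$. For $\Theta=\pi$, the function $\theta=2\arctan e^{z+dt}$ has $k=\sin\theta$ and $q=d(\cos\theta-1)$, and it solves \eqref{csf}.

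\medskip\noindent{\bf Angles $\Theta>\pi$.}
Let $\phi(\theta)=\sin(\pi\theta/\Theta)$ and $\mathcal M(t)=\int\phi(\theta)\,dz\in(0,\infty)$. Integration by parts gives
\[
\mathcal M'=-d\int(\phi''+\phi)k^2\,dz=-d\Big(1-\frac{\pi^2}{\Theta^2}\Big)\int\phi\,k^2\,dz .
\]
By Cauchy--Schwarz, $\mathcal M\int\phi k^2\ge(\int\phi k)^2=(2\Theta/\pi)^2$. Hence $(\mathcal M^2)'\le-8d(\Theta^2/\pi^2-1)$, and
\[
T_*\le\frac{\pi^2\mathcal M(0)^2}{8d(\Theta^2-\pi^2)} .
\]

\begin{thebibliography}{GMWZ}\small
\bibitem[BS]{BS} I. Bakas and C. Sourdis, \emph{Dirichlet sigma models and mean curvature flow}, J. High Energy Phys. (2007), no. 6, 057; arXiv:0704.3985.
\bibitem[BB]{BB} S. Bianchini and A. Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. 161 (2005).
\bibitem[FK]{FK} S. Falle and S. Komissarov, \emph{On the inadmissibility of non-evolutionary shocks}, J. Plasma Phys. 65 (2001).
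\bibitem[GO]{GO} A. Galeev and V. Oraevskii, \emph{The stability of Alfv\'en waves}, Soviet Phys. Dokl. 7 (1963).
\bibitem[Go]{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986).
\bibitem[GX]{GX} J. Goodman and Z. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Rational Mech. Anal. 121 (1992).
\bibitem[GG]{GG} E. Grenier and O. Gu\`es, \emph{Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems}, J. Differential Equations 143 (1998).
\bibitem[GR]{GR} E. Grenier and F. Rousset, \emph{Stability of one-dimensional boundary layers by using Green's functions}, Comm. Pure Appl. Math. 54 (2001).
\bibitem[GMWZ]{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, \emph{Navier--Stokes regularization of multidimensional Euler shocks}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
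\bibitem[HMX]{HMX} F. Huang, A. Matsumura and Z. Xin, \emph{Stability of contact discontinuities for the 1-D compressible Navier--Stokes equations}, Arch. Ration. Mech. Anal. 179 (2006).
\bibitem[K]{K} S. Kawashima, \emph{Systems of a hyperbolic--parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1983.
\bibitem[KS]{KS} S. Kawashima and Y. Shizuta, \emph{On the normal form of the symmetric hyperbolic--parabolic systems associated with the conservation laws}, Tohoku Math. J. 40 (1988).
\bibitem[LL]{LL} J. Li and Z. Liu, \emph{Stability and optimal decay of viscous contact waves under large perturbations}, arXiv:2611.11528.
\bibitem[LX]{LX} T.-P. Liu and Z. Xin, \emph{Pointwise decay to contact discontinuities for systems of viscous conservation laws}, Asian J. Math. 1 (1997).
\bibitem[L]{L} B. C. Low, \emph{Resistive diffusion of force-free magnetic fields in a passive medium}, Astrophys. J. 181 (1973).
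\bibitem[Ma]{Ma} S. Ma, \emph{Zero dissipation limit to strong contact discontinuity for the 1-D compressible Navier--Stokes equations}, J. Differential Equations 248 (2010).
\bibitem[MZ]{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic--parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004).
\bibitem[R]{R} F. Rousset, \emph{Viscous approximation of strong shocks of systems of conservation laws}, SIAM J. Math. Anal. 35 (2003).
\bibitem[SK]{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of hyperbolic--parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. 14 (1985).
\bibitem[VW]{VW} A. Vasseur and Y. Wang, \emph{The inviscid limit to a contact discontinuity for the compressible Navier--Stokes--Fourier system using the relative entropy method}, SIAM J. Math. Anal. 47 (2015).
\bibitem[WK]{WK} C. C. Wu and C. F. Kennel, \emph{Structure and evolution of time-dependent intermediate shocks}, Phys. Rev. Lett. 68 (1992).
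\bibitem[XZ]{XZ} Z. Xin and H. Zeng, \emph{Pointwise stability of contact discontinuity for viscous conservation laws with general perturbations}, Comm. Partial Differential Equations 35 (2010).
\end{thebibliography}
\end{document}
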